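\documentclass[a4paper,11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Minimax estimation of the optimal value\\ of combinatorial optimization problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the optimal value $\max_{t\in T}\ip{t}{\theta}$ when the weights $\theta\in\R^d$ are observed in Gaussian noise and $T$ is an arbitrary subset of $\{0,1\}^d$. The maximal bias of the plug-in estimator, known as the optimizer's curse, equals the Gaussian width of $T$. We prove that, for every $T$, the plug-in estimator is nevertheless minimax up to a fixed power of $\log\log\Card(T)$, and hence up to a fixed power of $\log d$. A loss of this form is unavoidable. Even an estimator whose variance is polynomially larger than the squared width cannot reduce the maximal bias by more than such a factor. The bounds are non-asymptotic and need no symmetry or product structure. The proof rests on a stability property of polynomial maps under arbitrary small perturbations of the Gaussian measure, which we derive from B\'ezout's theorem and Brownian motion on a complex graph.
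\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
y_j=\theta_j+\sigma_j\xi_j,\qquad j=1,\dots,d,
\end{equation}
with unknown weights $\theta\in\R^d$, known noise levels $\sigma_j>0$ and a standard Gaussian vector $\xi$. Given a set $T\subseteq\{0,1\}^d$ with at least two elements, we want to estimate
$$
F(\theta)=\max_{t\in T}\ip{t}{\theta}.
$$
Depending on $T$, this is the weight of the best cut, matching, path, tour or clique. More generally, it is the value of any linear program in binary variables. We measure the difficulty of the problem by the minimax risk
$$
R^*(T)=\inf_{\hat F}\sup_{\theta\in\R^d}\E_\theta\big(\hat F-F(\theta)\big)^2,
$$
where $\hat F$ ranges over all estimators, possibly randomized. Two quantities will appear in the bounds:
$$
w=\E\max_{t\in T}\sum_{j=1}^d\sigma_j\xi_jt_j,\qquad v^2=\max_{t\in T}\sum_{j=1}^d\sigma_j^2t_j .
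$$
The first is the Gaussian width of $T$. The letters $c,C$ denote positive absolute constants whose values may change, and $a\asymp b$ means $cb\le a\le Cb$.

\smallskip

The plug-in estimator $F(y)$ overestimates $F(\theta)$, and at $\theta=0$ its bias is $w$. This effect is familiar in stochastic programming \cite{MMW}, and in decision analysis it is called the optimizer's curse \cite{SW}. Unbiased estimation is impossible already for the larger of two means \cite{BC}, and the variance must diverge as the bias tends to zero \cite{DS,HP}. These results do not say how much of the bias can be removed when $d$ is large.

For the full cube $T=\{0,1\}^d$, the problem amounts to estimating the $\ell_1$-norm. Cai and Low \cite{CL}, building on Lepski, Nemirovski and Spokoiny \cite{LNS}, showed that one can then improve on the plug-in risk by a logarithmic factor and no more; see also \cite{HJM}. Their lower bounds match moments coordinate by coordinate, and they rely on the additivity of the functional. For structured sets $T$, the related problem of detecting a signal supported on an element of $T$ is studied in \cite{ABDL}. Yang and Yuan \cite{YY} showed that the Gaussian width governs the minimax regret of \emph{choosing} a feasible point. However, an optimal value can be far easier to estimate than an optimal solution. If $T$ is replaced by the Euclidean unit ball and $\sigma_j=1$, then $w^2\asymp d$, whereas $F(\theta)$ is estimated with risk $O(\sqrt d)$ by $(\sum_jy_j^2-d)_+^{1/2}$. Kong and Valiant \cite{KV} obtained polynomial gains of this kind for linear prediction and asked how far they extend to other model classes and losses. To our knowledge, the published literature does not determine whether any set $T\subseteq\{0,1\}^d$ admits a polynomial gain, and it gives no approximation of $R^*(T)$ within logarithmic factors for general $T$.

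\smallskip

We settle both points. For every $T$, the risk $R^*(T)$ equals $v^2+w^2$ up to a fixed power of $\log\log\Card(T)$. We deduce this from a lower bound on the bias of all estimators whose variance is not extremely large. The same bound limits the accuracy of confidence intervals.

\section{Minimax estimation of the optimal value}

Set $L_T=\log(e+\log\Card(T))$, so that $1\le L_T\le\log(e+d)$.

\begin{theorem}\label{th:risk}
There is an absolute constant $c>0$ such that, for all $d\ge1$, all $\sigma_1,\dots,\sigma_d>0$ and all $T\subseteq\{0,1\}^d$ with $\Card(T)\ge2$,
\begin{equation}\label{upper}
\sup_{\theta\in\R^d}\E_\theta\big(F(y)-F(\theta)\big)^2\le v^2+w^2
\end{equation}
and
\begin{equation}\label{lower}
R^*(T)\ge c\,\big(v^2+w^2L_T^{-30}\big).
\end{equation}
\end{theorem}

We prove \eqref{lower} in Section~\ref{sec:lower}. The bound \eqref{upper} is standard and is recalled in Section~\ref{sec:upper}.

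As an illustration, take $\sigma_j=\sigma$. For the cuts of the complete graph on $m$ vertices we have $v\asymp\sigma m$ and $w\asymp\sigma m^{3/2}$. For its Hamiltonian cycles we have $v=\sigma\sqrt m$ and $w\asymp\sigma m\sqrt{\log m}$. (The union bound and the greedy algorithm give the two sides of these estimates of $w$.) Up to powers of $\log m$, the minimax risks are therefore $\sigma^2m^3$ and $\sigma^2m^2$. In general, comparison with \cite{YY} shows that estimating the value of a binary program is, up to such factors, at least as hard as solving it from the same data.

Some power of $L_T$ is needed in \eqref{lower}. For the full cube, $w^2\asymp\sigma^2d^2$, while $R^*(T)\asymp\sigma^2d^2/L_T$ by \cite{CL}. The smallest exponent that is valid for all $T$ thus lies between $1$ and $30$. We do not determine it.

\section{Estimation with reduced bias}

One might accept a larger variance in exchange for a small bias, for instance when many estimates are to be averaged. The next theorem shows that very little can be gained in this way.

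\begin{theorem}\label{th:bias}
There is an absolute constant $c>0$ with the following property. In the setting of Theorem~\ref{th:risk}, let $L\ge L_T$, and let $\hat F$ be an estimator with $\sup_\theta\Var_\theta(\hat F)\le e^Lw^2$. Then
$$
\sup_{\theta\in\R^d}\big|\E_\theta\hat F-F(\theta)\big|\ge c\,w\,L^{-15}.
$$
\end{theorem}

The proof is in Section~\ref{sec:lower}. As an example, dividing the maximal bias of the plug-in estimator by $d^{a}$, for fixed $a>0$ and large $d$, requires variance at least $w^2\exp(cd^{a/15})$.

The argument has three steps. First, if the bias is small, then after a slight perturbation of a Gaussian weight vector the optimal solution is close to a polynomial of low degree in the weights. Second, such a polynomial moves by $O(1/J)$ in each of $J$ steps that lead to an almost independent weight vector. Third, squared distances between binary vectors satisfy the triangle inequality. The total squared displacement of the solution is then only $J\cdot O(1/J^2)$, which is too little for it to remain optimal. The third step is the one that fails for the Euclidean ball.

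\section{Consequences for confidence intervals}

The lower bound \eqref{lower} is not caused by rare large errors. It also applies to the half-length of any fixed-length confidence interval.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th:risk}, suppose that an estimator $\hat F$ and a number $\delta>0$ satisfy $\PP_\theta(|\hat F-F(\theta)|\le\delta)\ge2/3$ for all $\theta\in\R^d$. Then
$$
\delta\ge c\,(v^2+w^2)^{1/2}L_T^{-16}.
$$
\end{corollary}

Conversely, by \eqref{upper} and Markov's inequality, the interval centered at $F(y)$ with half-length $\sqrt{3(v^2+w^2)}$ has this coverage.

\section{Proofs of the lower bounds}\label{sec:lower}

We write $|\cdot|$ for the Euclidean norm of a real or complex vector or tensor, and $\|X\|=(\E|X|^2)^{1/2}$ for a random vector $X$. The standard Gaussian measure is $\gamma$, and $\KL$ is the Kullback--Leibler divergence.

Replacing $y_j,\theta_j,t_j$ by $y_j/\sigma_j,\ \theta_j/\sigma_j,\ \sigma_jt_j$, we assume from now on that $y=\theta+\xi$ and $T\subseteq\prod_j\{0,\sigma_j\}$. Then $w=\E F(\xi)$ and $v=\max_{t\in T}|t|$. With $\sigma=(\sigma_1,\dots,\sigma_d)$, all $t,t',t''\in T$ satisfy
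\begin{equation}\label{binary}
|t-t''|^2\le|t-t'|^2+|t'-t''|^2,\qquad |t-t'|^2=|t'|^2-\ip{t}{2t'-\sigma}.
\end{equation}
We use the binary structure only through these two relations.

\subsection{General tools}

We rely on the following known facts.

\smallskip\noindent
(a) \emph{Parseval's identity for Hermite polynomials.} Let $a>0$, and suppose that $\E\psi^2(\theta+a\xi)$ is locally bounded in $\theta$. Then $G(\theta)=\E\psi(\theta+a\xi)$ is smooth and
$$
\Var\psi(\theta+a\xi)=\sum_{k\ge1}a^{2k}|\nabla^kG(\theta)|^2/k!.
$$

\noindent
(b) \emph{Talagrand's inequality} \cite{Tal}. Any law $\mu$ on $\R^d$ has a coupling $(X,X')$ with $\nu=\mathcal N(m,a^2I)$ such that $\|X-X'\|^2\le2a^2\KL(\mu,\nu)$.

\smallskip\noindent
(c) \emph{Entropy decay for the Ornstein--Uhlenbeck semigroup} \cite[Chapter 5]{BGL}. For any law $\mu$ on $\R^d$,
$$
\KL\big(\mu*\mathcal N(0,a^2I),\,\mathcal N(0,(1+a^2)I)\big)\le\KL(\mu,\gamma)/(1+a^2).
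$$

\noindent
(d) \emph{Heat kernel comparison} \cite{CLY}. Let $\Gamma$ be a properly embedded minimal submanifold of a Euclidean space, of real dimension $2d$. The heat kernel of $\frac14\Delta_\Gamma$ at time $s$, with respect to the volume on $\Gamma$, is at most $(\pi s)^{-d}\exp(-|Z-Z'|^2/s)$ at $Z,Z'\in\Gamma$. (The result is stated in \cite{CLY} for Dirichlet kernels of compact domains and extends by exhaustion.) Complex submanifolds of $\CC^m$ are minimal.

\smallskip\noindent
(e) \emph{Wirtinger's inequality} \cite[1.8.2]{Fed}. If $\Omega$ is the standard symplectic form of $\R^{2m}$, then on every $2d$-dimensional subspace $|\Omega^d/d!|$ is at most the Euclidean volume element.

\smallskip

Call a Borel map $h:\R^d\to\R^d$ an \emph{$r$-perturbation} if $|h(x)-x|\le r$ for all $x$. No regularity is assumed. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:prior}
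Let $r\ge1$ and let $h$ be an $r$-perturbation. There is a law $\mu$ with bounded support and $\KL(\mu,\gamma)\le2r^2$ such that, for $x\sim\mu$ and every $G$ as in {\rm(a)} with $a=4$,
$$
\Var G(h(x))\le\sum_{k\ge1}\frac{16^k}{k!}\,\E|\nabla^kG(h(x))|^2 .
$$
\end{lemma}

\begin{lemma}\label{lem:volume}
Let $P:\R^m\to\R^m$ be a polynomial map of degree at most $\ell$, where $\ell\ge1$. Let $P'$ be its Jacobian matrix and $K=36\ell$. Then
$$
\int\sqrt{\det(I+P'^{\,\top}P')}\;e^{-K^2|P|^2}\,d\gamma\le2 .
$$
\end{lemma}

\subsection{Proof of Theorem~\ref{th:bias}}

The first two steps of the argument are contained in the following propositions, which we prove afterwards. In both of them, $\ell\ge1$ is an integer, $r\ge1$, and $h$ is an $r$-perturbation.

\begin{proposition}\label{prop:poly}
Let $M=8\sqrt{\ell+1}$ and $S>0$. Suppose that $g(\theta)=\E\varphi(\theta+M\xi)$ is locally bounded and that $\Var\varphi(\theta+M\xi)\le M^2S^2$ for all $\theta$. Then there are a law $\mu$ with $\KL(\mu,\gamma)\le2r^2$ and a real polynomial $Q$ of degree at most $\ell$ such that, for $x\sim\mu$,
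$$
\|\nabla g(h(x))-\nabla Q(h(x))\|^2\le2^{-\ell}S^2 .
$$
\end{proposition}

\begin{proposition}\label{prop:chain}
Let $\KL(\mu,\gamma)\le2r^2$ and $\rho>0$. Let $p:\R^d\to\R^d$ be a polynomial map of degree at most $\ell$ with $\|p(h(x))\|\le\rho$ for $x\sim\mu$. For every integer $J\ge12(36\ell)^2$ there are random vectors $x_0,\dots,x_J$, each of law $\mu$, and a vector $\xi_0\sim\gamma$ independent of $x_0$, such that
$$
\|x_J-\xi_0\|\le CJ^2r,\qquad\|p(h(x_{j+1}))-p(h(x_j))\|\le C\ell^2\rho/J\quad(0\le j<J).
$$
\end{proposition}

To prove the theorem, set
$$
\delta=c_0/L,\qquad\ell=\lceil C_0L\rceil,\qquad J=\lceil\ell^4/\delta\rceil,\qquad M=8\sqrt{\ell+1},\qquad S=e^{L/2}w .
$$
We will first choose the absolute constant $c_0\le1/(12\cdot36^2)$ small enough, and then the absolute constant $C_0$ large enough. In this subsection, $c$ and $C$ do not depend on $c_0$ and $C_0$, while $c'>0$ may.

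By conditioning on $y$, we can assume that $\hat F$ is not randomized. Let $b$ be its maximal absolute bias, which we can assume finite. Put $\varphi(y)=M\hat F(y/M)$ and $g(\theta)=\E\varphi(\theta+M\xi)$. Since $F$ is positively homogeneous,
\begin{equation}\label{approx}
|g(\theta)-F(\theta)|\le B:=Mb,\qquad\Var\varphi(\theta+M\xi)\le M^2S^2\qquad\text{for all }\theta.
\end{equation}
Here $B>0$, because $g$ is smooth and $F$ is not. It suffices to show that $B\ge c'wL^{-14}$. Let $D$ be the diameter of $T$. Keeping only two points at distance $D$ in the definition of $w$ gives $D\le\sqrt{2\pi}\,w$.

\smallskip
\emph{Case $D>\delta w/J^2$.} Let $u$ be the unit vector along a diameter of $T$. The function $s\mapsto F(su)$ is the sum of $D|s|/2$ and a linear function. By (a) and \eqref{approx}, $|\nabla^{\ell+1}g|\le\sqrt{(\ell+1)!}\,M^{-\ell}S$. Hence, on $[-1,1]$, the function $s\mapsto g(su)$ is within $2^{-\ell}S$ of its Taylor polynomial of degree $\ell$. By Bernstein's theorem \cite{Ber}, the uniform distance on $[-1,1]$ from $|s|$ to the polynomials of degree at most $\ell$ is at least $c/\ell$. Therefore, for $C_0$ large enough,
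$$
B\ge\frac{cD}{\ell}-2^{-\ell}S\ge\frac{c\,\delta w}{2\ell J^2}\ge c'wL^{-12}.
$$

\smallskip
\emph{Case $D\le\delta w/J^2$.} For $\lambda>0$ define the localized width
$$
V(\lambda)=\max_{t_*\in T}\ \E\max_{t\in T}\big\{\ip{t-t_*}{\xi}-\lambda|t-t_*|^2\big\}.
$$
We will prove that, for every $\lambda>0$,
\begin{equation}\label{increment}
V(\lambda)-V(2\lambda)\le C\Big(\delta w+\frac{J^5B^2}{\delta^2w}+\lambda J2^{-\ell}S^2\Big).
\end{equation}
Fix $\lambda$ and a point $t_*$ at which $V(\lambda)$ is attained. Let
$$
\Phi(x)=\max_{t\in T}\big\{\ip{t-t_*}{x}-\lambda|t-t_*|^2\big\}\ge0,
$$
and let $t(x)$ be the first maximizer in some fixed ordering of $T$. By \eqref{binary}, $t(x)$ also maximizes $\ip{t}{\theta_*+x}$, where $\theta_*=\lambda(2t_*-\sigma)$. Set
$$
\rho^2=\min(D^2,\,2w/\lambda),\qquad r=\frac{\delta w}{\rho J^2}\ge1 .
$$

We define a perturbation as in Ekeland's variational principle \cite{Eke}. By \eqref{approx}, the function $u\mapsto g(\theta_*+u)-\ip{t(x)}{\theta_*+u}$ is at least $-B$ everywhere and at most $B$ at $u=x$. Add the penalty $2B|u-x|^2/r^2$ to it, and let $h(x)$ be the lexicographically smallest minimizer of the sum. Then $h$ is an $r$-perturbation, and the first-order condition gives
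$$
|\nabla g(\theta_*+h(x))-t(x)|\le4B/r .
$$
Apply Proposition~\ref{prop:poly} to $g(\theta_*+\cdot)$, and put $p=\nabla Q-t_*$. For $x\sim\mu$ we obtain
\begin{equation}\label{alpha}
\alpha:=\|p(h(x))-(t(x)-t_*)\|\le4B/r+2^{-\ell/2}S .
\end{equation}

Next we compare $\mu$ with $\gamma$. By (b), we can couple $x\sim\mu$ with $\xi\sim\gamma$ so that $\|x-\xi\|\le2r\le w/\rho$. Since $\Phi\ge0$,
$$
\lambda\|t(\xi)-t_*\|^2\le w,\qquad
\lambda\|t(x)-t_*\|^2\le\E\ip{t(x)-t_*}{x}\le w+\frac w\rho\,\|t(x)-t_*\| .
$$
Both $\|t(\xi)-t_*\|$ and $\|t(x)-t_*\|$ are therefore at most $\rho$. This is trivial if $\rho=D$, and it follows from the last display if $\lambda\rho^2=2w$. Moreover, $\Phi(x)\ge\Phi(\xi)-|t(\xi)-t_*|\,|x-\xi|$, so
\begin{equation}\label{corr}
\E\ip{t(x)-t_*}{x}\ge\E\Phi(x)\ge V(\lambda)-2\rho r .
\end{equation}

Now apply Proposition~\ref{prop:chain} with $\rho+\alpha$ in place of $\rho$, and write $t^j=t(x_j)$. By \eqref{alpha} and $J\ge\ell^2$, we have $\|t^{j+1}-t^j\|\le C(\alpha+\ell^2\rho/J)$. The triangle inequality in \eqref{binary} yields
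\begin{equation}\label{hamming}
\|t^J-t^0\|^2\le\sum_{j<J}\|t^{j+1}-t^j\|^2\le C\big(J\alpha^2+\ell^4\rho^2/J\big).
\end{equation}
Since $\xi_0$ is standard Gaussian and independent of $t^0$,
\begin{align*}
\E\ip{t^J-t_*}{x_J}&\le\E\ip{t^J-t^0}{\xi_0}+\rho\,\|x_J-\xi_0\|\\
&\le V(2\lambda)+2\lambda\|t^J-t^0\|^2+C\rho J^2r .
\end{align*}
The left side is bounded below by \eqref{corr}, because $x_J\sim\mu$. Insert \eqref{hamming} and \eqref{alpha}, and use $\rho J^2r=\delta w$, $\lambda\rho^2\le2w$ and $\ell^4/J\le\delta$. This gives \eqref{increment}.

It remains to sum over scales. Let $n=\log\Card(T)\le e^L$. For $\lambda_0=w/(4D^2)$ we have $V(\lambda_0)\ge3w/4$. On the other hand,
$$
V(\lambda)\le\frac1{4\lambda}\max_{t_*\in T}\E\max_{t\ne t_*}\frac{\ip{t-t_*}{\xi}^2}{|t-t_*|^2}\le\frac{Cn}{\lambda}.
$$
Let $k$ be the first integer with $V(2^k\lambda_0)\le w/4$. Then $2^i\lambda_0w\le Cn$ for $0\le i<k$. As $\lambda_0w\ge1/(8\pi)$, it follows that $k\le CL$. Adding \eqref{increment} over $\lambda=2^i\lambda_0$, $0\le i<k$, we get
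$$
\frac w2\le CL\Big(\delta w+\frac{J^5B^2}{\delta^2w}+Je^{2L}2^{-\ell}w\Big).
$$
Choose $c_0$ so that the first term contributes at most $w/8$. Then choose $C_0$ so that the last term contributes at most $w/8$ for all $L\ge1$. We conclude that $B^2\ge c\,\delta^2w^2/(LJ^5)\ge c'w^2L^{-28}$. \qed

\subsection{Proof of Proposition~\ref{prop:poly}}

We iterate Lemma~\ref{lem:prior}, in the way the Poincar\'e inequality is iterated in higher order concentration \cite{BGS}. Take $\mu$ from that lemma and let $x\sim\mu$. Choosing the homogeneous parts of $Q$ in decreasing order of degree, we can arrange that
$$
\E\nabla^j(g-Q)(h(x))=0,\qquad j=1,\dots,\ell .
$$
Lemma~\ref{lem:prior} applies to every partial derivative of $g-Q$. Indeed, any polynomial has the form $\E\psi(\cdot+4\xi)$ with $\psi$ a polynomial. Also, $\partial^\beta g=\E\,\partial^\beta\varphi_1(\cdot+4\xi)$, where $\varphi_1=\varphi*\mathcal N(0,(M^2-16)I)$. By the Cauchy--Schwarz inequality, $\E(\partial^\beta\varphi_1)^2(\theta+4\xi)$ is at most a fixed multiple of $\E\varphi^2(\theta+M\xi)$, which is locally bounded.

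For $j\ge1$ put
$$
a_j=\frac{\E|\nabla^j(g-Q)(h(x))|^2}{j!\,M^{2-2j}S^2}.
$$
If $j>\ell$, then $a_j\le1$ by (a). If $j\le\ell$, apply Lemma~\ref{lem:prior} to each entry of $\nabla^j(g-Q)$ and add the results. Since $\binom{j+k}{k}\le(\ell+1)^k$,
$$
a_j\le\sum_{k\ge1}\binom{j+k}{k}\Big(\frac{16}{M^2}\Big)^ka_{j+k}\le\sum_{k\ge1}4^{-k}a_{j+k}.
$$
The bound $a_j\le2^{j-\ell-1}$ holds for $j>\ell$, and downward induction extends it to all $j\ge1$. The case $j=1$ is the claim. \qed

\subsection{Proof of Proposition~\ref{prop:chain}}

When $\mu=\gamma$ and $h(x)=x$, one can simply rotate $x_0$ into $\xi_0$. Such rotations were combined with the triangle inequality for Boolean functions by Kindler and O'Donnell \cite{KO}. In our setting $p$ may be huge just outside the support of $h(x)$, so the path must avoid the directions in which $p$ varies quickly. Brownian motion on the complex graph of $p$ does this. A related use of martingales on complex-analytic sets is due to Klartag \cite{Kla}.

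Set
$$
K=36\ell,\quad\beta=\frac{\pi}{4J},\quad\eps=\tan\beta,\quad s=2\eps^2,\quad N=J^2r^2,\quad\Lambda=\frac{N}{K^4\rho^2}.
$$
Then $1/(2J)\le\eps\le1/J$, and the assumption on $J$ gives $16K^4\le1/(4s)$.

\smallskip
\emph{Step 1: Brownian motion on the graph.} Extend $p$ to $\CC^d$ and let
$$
\Gamma=\{(z,\sqrt\Lambda\,p(z)):z\in\CC^d\},\qquad A(z)=I+\Lambda\,p'(z)^*p'(z).
$$
In the coordinate $z$, the metric of $\Gamma$ is the K\"ahler metric with matrix $A$. Its volume element is $\det A(z)\,dz$, and $\frac14\Delta_\Gamma=\sum_{i,j}(A^{-1})_{ij}\partial_{z_i}\partial_{\bar z_j}$.

Let $x\sim\mu$. Let $W$ be an independent Brownian motion in $\CC^d$ whose $2d$ real coordinates have variance $\tau/2$ at time $\tau$. Solve
$$
dz_\tau=A(z_\tau)^{-1/2}\,dW_\tau,\qquad z_0=h(x),
$$
and write $z=z_s$. The coefficient is smooth and bounded, so the solution is a martingale defined for all times. Its generator is $\frac14\Delta_\Gamma$. By (d), the conditional Lebesgue density of $z$ given $x$ is at most
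\begin{equation}\label{density}
(\pi s)^{-d}\exp\Big(-\frac{|z-h(x)|^2+\Lambda|p(z)-p(h(x))|^2}{s}\Big)\det A(z).
\end{equation}
Since $p$ is holomorphic, It\^o's formula gives $dp(z_\tau)=p'A^{-1/2}dW_\tau$. Thus
$$
\mathcal E:=\frac\Lambda s\,\|p(z)-p(h(x))\|^2=\frac1s\int_0^s\E\tr\big(I-A(z_\tau)^{-1}\big)\,d\tau\le d .
$$
As $(I-A^{-1/2})^2\preceq I-A^{-1}$, the It\^o isometry also gives
\begin{equation}\label{free}
\|z-h(x)-W_s\|^2\le s\,\mathcal E .
\end{equation}

\emph{Step 2: a reference law.} Define $\kappa_1,\kappa_2>0$ by
$$
K^2\kappa_2^2=\frac{\Lambda}{4s},\qquad\kappa_1\kappa_2\,\eps\sqrt{1+\eps^2}=\Lambda .
$$
Then $K^2\kappa_1^2\le8K^4\Lambda$. Write $z=\sqrt{1+\eps^2}\,u+i\eps u'$ with $u,u'\in\R^d$, and put
$$
P(u,u')=(P_1,P_2)=(\kappa_1\re p(z),\ \kappa_2\im p(z)),\qquad U(z)=K^2|P(u,u')|^2 .
$$
On the graph of $P$, the symplectic form $\Omega=\sum_jdu_j\wedge du'_j+\sum_jdP_{1,j}\wedge dP_{2,j}$ equals the K\"ahler form of $\Gamma$ divided by $\eps\sqrt{1+\eps^2}$. Hence $|\Omega^d/d!|=\det A\,du\,du'$, and (e) yields
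$$
\det A\le\sqrt{\det(I+P'^{\,\top}P')}.
$$
By Lemma~\ref{lem:volume}, the measure
\begin{equation}\label{reference}
\gamma(dx)\,(\pi s)^{-d}e^{-|z-x|^2/s}\,e^{-U(z)}\det A(z)\,dz
\end{equation}
has total mass at most $2$, since without the factor $e^{-U}\det A$ it makes $(u,u')$ standard Gaussian. Let $\mathbf Q$ be its normalization. That factor depends only on $z$. So, under $\mathbf Q$, the conditional law of $x$ given $z$ is
\begin{equation}\label{posterior}
\mathcal N\big(\cos^2\!\beta\,\re z,\ \sin^2\!\beta\;I\big).
\end{equation}

Let $\mathcal K$ be the divergence from $\mathbf Q$ of the law of the pair $(x,z)$ of Step~1. Since $p(h(x))$ is real and $16K^4\le1/(4s)$,
$$
U(z)\le16K^4\Lambda|p(h(x))|^2+\frac{\Lambda}{2s}|p(z)-p(h(x))|^2,
$$
and so $\E U(z)\le16N+\mathcal E/2$. Since $\E(z\mid x)=h(x)$, we also have $\|z-x\|^2-\|z-h(x)\|^2\le r^2$. Comparing \eqref{density} with \eqref{reference}, we find
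$$
\mathcal K\le\KL(\mu,\gamma)+\frac{r^2}{s}-\mathcal E+\E U(z)+\log2\le CN-\frac{\mathcal E}2 .
$$
Both $\mathcal K$ and $\mathcal E$ are nonnegative, so both are at most $CN$. In particular,
\begin{equation}\label{pmove}
\|p(z)-p(h(x))\|^2\le CsN/\Lambda\le C\ell^4\rho^2/J^2 .
\end{equation}

\emph{Step 3: an approximate rotation.} Let $\xi=\re W_s/\eps$. This vector is standard Gaussian and independent of $x$. By \eqref{free},
$$
\re z=x+\eps\xi+e_1,\qquad\|e_1\|\le r+\sqrt{s\mathcal E}\le C\eps\sqrt N .
$$
By the chain rule, the mean divergence of the law of $x$ given $z$ from \eqref{posterior} is at most $\mathcal K$. Apply (b) conditionally on $z$, with a measurable choice of couplings. On an enlarged probability space we obtain a standard Gaussian vector $\eta$, independent of $z$, such that
$$
x=\cos^2\!\beta\,\re z+\sin\beta\;\eta+e_2,\qquad\|e_2\|\le C\eps\sqrt N .
$$
Put $m(z)=\cos\beta\,\re z$. The last two displays give
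$$
m(z)=\cos\beta\;x+\sin\beta\;\xi+\cos\beta\;e_1,\qquad
-\eta=-\sin\beta\;x+\cos\beta\;\xi+\frac{\cos^2\!\beta\;e_1+e_2}{\sin\beta}.
$$
In terms of the rotation $\mathcal R_\beta(x,\xi)=(\cos\beta\,x+\sin\beta\,\xi,\ -\sin\beta\,x+\cos\beta\,\xi)$, this implies
\begin{equation}\label{rotation}
\|\mathcal R_\beta(x,\xi)-(m(z),-\eta)\|\le C\sqrt N .
\end{equation}
Denote by $\Pi$ the joint law of $(x,\xi,z,\eta)$.

\smallskip
\emph{Step 4: the chain.} Start from $(x_0,\xi_0)\sim\mu\otimes\gamma$. Given $(x_j,\xi_j)\sim\mu\otimes\gamma$, draw $(z^j,\eta^j)$ so that $(x_j,\xi_j,z^j,\eta^j)\sim\Pi$. The pair $(z^j,-\eta^j)$ has the same law as $(z^j,\eta^j)$. We can therefore draw $(x_{j+1},\xi_{j+1})$ so that
$$
(x_{j+1},-\xi_{j+1},z^j,-\eta^j)\sim\Pi .
$$
Again $(x_{j+1},\xi_{j+1})\sim\mu\otimes\gamma$. Applying \eqref{pmove} to these two quadruples proves the second claim of the proposition.

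Now apply \eqref{rotation} to both quadruples, changing the sign of the second component for the latter. Each of $\mathcal R_\beta(x_j,\xi_j)$ and $\mathcal R_{-\beta}(x_{j+1},\xi_{j+1})$ is then within $C\sqrt N$ of $(m(z^j),-\eta^j)$ in the norm $\|\cdot\|$. Rotations are isometries, so
$$
\|(x_{j+1},\xi_{j+1})-\mathcal R_{2\beta}(x_j,\xi_j)\|\le C\sqrt N .
$$
Since $2\beta J=\pi/2$ and $\mathcal R_{\pi/2}(x_0,\xi_0)=(\xi_0,-x_0)$, adding these errors gives $\|x_J-\xi_0\|\le CJ\sqrt N=CJ^2r$. \qed

\subsection{Proof of the lower bound \eqref{lower} in Theorem~\ref{th:risk}}

An estimator with maximal risk at most $w^2$ has variance at most $w^2$. Theorem~\ref{th:bias} with $L=L_T$ thus gives $R^*(T)\ge cw^2L_T^{-30}$. Next, take $t\in T$ with $|t|=v$. At the parameters $0$ and $t/v$ the functional equals $0$ and $v$, and the two laws of $y$ have divergence $1/2$. The two-point method \cite[Theorem 2.2]{Tsy} gives $R^*(T)\ge cv^2$. \qed

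\subsection{Proof of Corollary~\ref{cor}}

Put $\psi=v^2+w^2$. Let $k$ be odd, and let $\zeta_1,\dots,\zeta_k$ be independent standard Gaussian vectors, independent of $y$, with average $\bar\zeta$. The vectors $y^i=y+\sqrt k\,(\zeta_i-\bar\zeta)$ are independent with law $\mathcal N(\theta,kI)$. By homogeneity of $F$ and Hoeffding's inequality, the median of the numbers $\sqrt k\,\hat F(y^i/\sqrt k)$ is within $\sqrt k\,\delta$ of $F(\theta)$ with probability at least $1-e^{-k/18}$.

For $a>0$, project this median onto the interval with endpoints $F(y)\pm a\sqrt\psi$. Let $Z=|F(y)-F(\theta)|$. By Section~\ref{sec:upper} and Gaussian concentration, $\E Z^4\le C\psi^2$. The risk of the projected median is at most
$$
k\delta^2+4a^2\psi e^{-k/18}+4\,\E Z^2\mathbf 1_{\{Z>a\sqrt\psi\}}\le k\delta^2+4a^2\psi e^{-k/18}+C\psi/a^2 .
$$
By \eqref{lower}, its maximal risk is at least $c\psi L_T^{-30}$. Take $a$ to be a large constant times $L_T^{15}$, and then $k\asymp L_T$ large enough. This leaves $k\delta^2\ge c\psi L_T^{-30}/2$, which implies the claim. \qed

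\section{Proof of the upper bound}\label{sec:upper}

We keep the normalization of Section~\ref{sec:lower}. The functional $F$ is convex and subadditive, so
$$
0\le\E F(\theta+\xi)-F(\theta)\le\E F(\xi)=w .
$$
It is also $v$-Lipschitz, so the Gaussian Poincar\'e inequality gives $\Var F(\theta+\xi)\le v^2$. These two bounds prove \eqref{upper}. \qed

\section{Appendix: Auxiliary lemmas}

\noindent\emph{Proof of Lemma~\ref{lem:prior}.}
The idea of paying a little entropy to obtain a measure that satisfies a functional inequality appears in the work of Austin \cite{Aus}. Here we obtain the measure as a minimizer.

Consider laws $\mu$ on the ball $\mathcal B=\{|x|^2\le2d\}$, for which $\gamma(\mathcal B)\ge1/2$. Let $\tilde\mu$ be the law of $Y=h(x)+4\xi$, where $x\sim\mu$ and $\xi\sim\gamma$ are independent. With $\nu=\mathcal N(0,17I)$, put
$$
\Psi(\mu)=\KL(\mu,\gamma)-2\KL(\tilde\mu,\nu).
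$$
We can write $Y=Y_1+Y_2$, where $Y_1=x+\sqrt8\,\xi'$ and $Y_2=h(x)-x+\sqrt8\,\xi''$ for independent standard Gaussian vectors $\xi',\xi''$. Compare the law of $(Y_1,Y_2)$ with $\mathcal N(0,9I)\otimes\mathcal N(0,8I)$. Data processing, the chain rule, convexity and (c) give
$$
\KL(\tilde\mu,\nu)\le\frac19\KL(\mu,\gamma)+\frac{r^2}{16},\qquad\text{so}\qquad\Psi(\mu)\ge\frac79\KL(\mu,\gamma)-\frac{r^2}8 .
$$
The densities of a minimizing sequence for $\Psi$ are therefore uniformly integrable, and a subsequence converges weakly in $L^1(\gamma)$. The first term of $\Psi$ is lower semicontinuous along it. The second term converges by dominated convergence, because $h$ is bounded on $\mathcal B$. Hence a minimizer $\mu$ exists. Comparing it with $\gamma(\cdot\mid\mathcal B)$ gives $\Psi(\mu)\le\log2$, and thus $\KL(\mu,\gamma)\le2r^2$.

Let $u=u(x)$ be bounded with mean zero under $\mu$, and let $\bar u=\E(u\mid Y)$. Replacing $\mu$ by $(1+\tau u)\mu$ replaces $\tilde\mu$ by $(1+\tau\bar u)\tilde\mu$. The second derivative of $\Psi$ at $\tau=0$ is $\E u^2-2\E\bar u^2$, and it must be nonnegative.

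Take $u=G(h(x))-\E G(h(x))$, where $G(h(x))=\E(\psi(Y)\mid x)$. Then
$$
\E u^2=\Cov(u,\psi(Y))=\Cov(\bar u,\psi(Y))\le\Big(\frac12\,\E u^2\,\Var\psi(Y)\Big)^{1/2}.
$$
It follows that $2\E u^2\le\Var\psi(Y)=\E u^2+\E\Var(\psi(Y)\mid x)$. Now apply (a) to the conditional variance. \qed

\medskip

\noindent\emph{Proof of Lemma~\ref{lem:volume}.}
We count the solutions of polynomial equations on a random $k$-dimensional sphere. Kane \cite{Kan} used the case $k=1$ to bound the Gaussian surface area of polynomial threshold functions.

Let $e_k(x)$ be the sum of the squares of the $k\times k$ minors of $P'(x)$, with $e_0=1$. Then $\det(I+P'^{\,\top}P')=\sum_{k=0}^me_k$. It suffices to prove that
\begin{equation}\label{minors}
\int\sqrt{e_k}\;e^{-K^2|P|^2}d\gamma\le2^{-k},\qquad1\le k\le m .
\end{equation}
Let $G$ and $X$ be independent standard Gaussian matrices of sizes $k\times m$ and $m\times(k+1)$. Define $H(u)=GP(Xu)$ on the unit sphere $S^k\subset\R^{k+1}$. For each $a\in\R^k$, B\'ezout's theorem shows that the system $H(u)=a$, $|u|^2=1$ has at most $2\ell^k$ nondegenerate solutions. Apply the area formula \cite[3.2]{Fed} with the probability density $\phi(a)=(K^2/(\pi k))^{k/2}e^{-K^2|a|^2/k}$. It gives
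$$
\int_{S^k}|\mathrm{Jac}\,H(u)|\,\phi(H(u))\,du\le2\ell^k .
$$
For fixed $u$, the vector $x=Xu$ is standard Gaussian. The restriction of $X$ to $u^\perp$ is a standard Gaussian $m\times k$ matrix $X'$, independent of $x$. Taking expectations, we get
\begin{equation}\label{area}
\mathrm{vol}(S^k)\ \E\big[\,|Z|\,\phi(GP(x))\big]\le2\ell^k,\qquad Z=\det(GP'(x)X').
\end{equation}

Fix $x$ with $e_k(x)>0$. Until the next display, expectations are over $G$ and $X'$. The Cauchy--Binet formula gives $\E Z^2=(k!)^2e_k(x)$. The variable $Z$ is multilinear in $2k$ independent Gaussian vectors, namely the rows of $G$ and the columns of $X'$. Let $Z_j$ be the conditional expectation of $Z^2$ given the first $j$ of them. Given the first $j-1$, the ratio $Z_j/Z_{j-1}$ is a convex combination of $\chi_1^2$ variables. By concavity, its logarithm has mean at least $\E\log\chi_1^2>-2$. Summing over $j$ gives $\E\log|Z|\ge\frac12\log\E Z^2-2k$. Also $\E|GP(x)|^2=k|P(x)|^2$. By Jensen's inequality,
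$$
\E\big[\,|Z|\,\phi(GP(x))\big]\ge e^{-2k}\,k!\,\sqrt{e_k(x)}\,\Big(\frac{K^2}{\pi k}\Big)^{k/2}e^{-K^2|P(x)|^2}.
$$
Each hemisphere of $S^k$ projects onto a ball containing a cube of side $2/\sqrt k$, so $\mathrm{vol}(S^k)\ge2(2/\sqrt k)^k$. Insert these two bounds and $k!\ge(k/e)^k$ in \eqref{area}. The integral in \eqref{minors} is then at most $\big(e^3\sqrt\pi\,\ell/(2K)\big)^k\le2^{-k}$. \qed

\end{document}
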